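# A short proof of Breiman's Theorem for random linear functions on subcones of the orthant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Fasen-Hartmann and Klüppelberg described how an independent random matrix transforms regular variation on the coordinate subcones of $[0,\infty)^d$. We give a short proof of their theorem under the original hypotheses. Convergence follows from one pointwise inequality and one use of dominated convergence. There is no truncation, and neither the scalar Breiman Theorem nor Potter's bounds are invoked. Non-degeneracy of the limit follows from a closed formula for the matrix functional in the moment condition.

## 1 Introduction

This article concerns the tail of $X=AZ$, where $Z$ is a regularly varying random vector in $[0,\infty)^d$ and $A$ is an independent $q\times d$ random matrix with non-negative entries. Both live on a probability space $(\Omega,\mathcal F,\mathbf P)$. The events of interest require at least $k$ components of $X$ to be large.

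In dimension one the answer goes back to Breiman (1965); see also Cline and Samorodnitsky (1994). If the tail of $Z$ is regularly varying with index $-\alpha$ and $A$ has a finite moment of some order above $\alpha$, then
$$\mathbf P(AZ>t)\sim \mathbf E[A^\alpha]\,\mathbf P(Z>t),\qquad t\to\infty .$$
Basrak, Davis and Mikosch (2002, Proposition A.1) proved a matrix version with only the origin removed from the state space. Janssen and Drees (2016, Theorem 2.3) proved one on $(0,\infty)^d$ for a class of invertible matrices. Das, Fasen-Hartmann and Klüppelberg (2019, Theorems 3.6 and 3.7), cited below as DFK, treated all $q$, $d$ and $k$.

As an illustration, let $Z$ have iid Pareto($\alpha$) components and let $A$ be deterministic with no zero row. The probability that at least $k$ components of $X$ exceed $t$ is then of order $t^{-i\alpha}$. Here $i$ is the least number of columns of $A$ that together have positive entries in at least $k$ rows. For random $A$, the theorem of DFK gives a non-zero limit measure on each non-null event where this number is constant.

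We reprove both theorems of DFK without using their lemmas. The two arguments compare as follows.

| Task | DFK | Present proof |
|---|---|---|
| Matrix geometry | Inequalities (Lemma 3.3) and a pre-image criterion proved by contradiction (Lemma 3.4) | One formula, from monotonicity |
| Convergence | Truncation at a level $M$, scalar Breiman above $M$, Pratt's lemma below $M$, then $M\to\infty$ | A short induction and one dominated convergence |
| Finite limit | Separate estimate by homogeneity | Part of the same dominated convergence |
| Non-zero limit | A second contradiction argument, with cases $i<d$ and $i=d$ | Read off from the formula, for all $i$ |

*Further related literature:* Conditioning on the multiplier and dominating by a Potter bound is a familiar route to results of Breiman type. See Kulik and Soulier (2020, Chapter 1) for scalars and Wang and Yang (2026, Lemma 1) for matrices in the case $i=k=1$. Our convergence argument follows that scheme, but replaces Potter's theorem (Bingham, Goldie and Teugels, 1989, Theorem 1.5.6) by an elementary doubling estimate.

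The matrix functional below is due to Janssen and Drees and, in general form, to DFK. The idea of proving positivity by placing a whole face of the orthant inside a pre-image is also from DFK. Studying a monotone homogeneous map by sending some coordinates to infinity is a device of nonlinear Perron–Frobenius theory; see Gaubert and Gunawardena (2004). Other extensions of Breiman's Theorem appear in Dyszewski and Mikosch (2020) and Basrak, Milinčević and Molchanov (2025).

We know of no proof of the full theorem other than that of DFK. Numbering and comparisons refer to their preprint; we have not seen the text of the 2022 journal version.

Section 2 recalls the definitions, and Section 3 contains the proof. Section 4 draws two consequences for bipartite networks, and Section 5 concludes.

### 1.1 Notations

Inequalities between vectors are componentwise, boundaries are taken relative to the orthant, and $0\cdot\infty=0$. In the table, $a\in\mathbb R_+^{q\times d}$ and $S\subseteq\{1,\dots,d\}$.

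| Symbol | Meaning |
|---|---|
| $z^{(1)}\ge\dots\ge z^{(d)}$ | The ordered components of $z$ |
| $\mathbb E_d^{(i)}$ | The cone $\{z\in\mathbb R_+^d: z^{(i)}>0\}$, where $\mathbb R_+=[0,\infty)$ |
| $\mathbb H_S$ | The face $\{z\in\mathbb R_+^d: z_j>0 \text{ if and only if } j\in S\}$ |
| $u_S$ | The vector equal to $\infty$ on $S$ and to $1$ elsewhere |
| $N_a(S)$ | The set of rows $r$ such that $a_{rj}>0$ for some $j\in S$ |
| $a^{-1}(C)$ | The pre-image $\{z\in\mathbb R_+^d: az\in C\}$ |
| $\overline F_i(t)$ | The tail $\mathbf P(Z^{(i)}>t)$ |

## 2 Multivariate regular variation and $\mathbb M$-convergence

Everything in this section is standard, and is also used in DFK. We call a subset of $\mathbb E_d^{(i)}$ *bounded away* if it lies in $\{z^{(i)}>\varepsilon\}$ for some $\varepsilon>0$. A *test function* on $\mathbb E_d^{(i)}$ is a continuous $f:\mathbb R_+^d\to[0,1]$ that vanishes outside such a set. Measures on $\mathbb E_d^{(i)}$ are extended by zero to $\mathbb R_+^d$.

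**Definition 2.1.** Let $\nu_t,\nu$ be Borel measures on $\mathbb E_d^{(i)}$ that are finite on sets bounded away. We write $\nu_t\to\nu$ in $\mathbb M(\mathbb E_d^{(i)})$ if $\int f\,d\nu_t\to\int f\,d\nu$ for every test function $f$.

By the Portmanteau Theorem (Lindskog, Resnick and Roy, 2014, Theorem 2.1), this is equivalent to $\nu_t(B)\to\nu(B)$ for all Borel sets $B$ bounded away with $\nu(\partial B)=0$. It is also equivalent to weak convergence of the restrictions to $\{z^{(i)}\ge\varepsilon\}$ for all but countably many $\varepsilon>0$.

**Definition 2.2.** We write $Z\in\mathcal{MRV}(\alpha_i,b_i,\mu_i,\mathbb E_d^{(i)})$ if $b_i$ is regularly varying with index $1/\alpha_i$, $\mu_i\neq0$, and
$$s\,\mathbf P(Z/b_i(s)\in\cdot\,)\to\mu_i\quad\text{in }\mathbb M(\mathbb E_d^{(i)}),\qquad s\to\infty .$$
The scaling function is *canonical* if $b_i(s)=\inf\{t:\overline F_i(t)\le 1/s\}$.

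The limit satisfies $\mu_i(c\,\cdot)=c^{-\alpha_i}\mu_i(\cdot)$ for $c>0$ (Lindskog, Resnick and Roy, 2014, Theorem 3.1). Thus $\mu_i(z^{(i)}>r)=\kappa r^{-\alpha_i}$ with $0<\kappa<\infty$. This must tend to zero as $r\to\infty$, so $\alpha_i>0$. The value $\alpha_i=0$, formally allowed in DFK, does not occur.

### 2.1 Canonical scaling on the sequence of subspaces

With canonical scaling functions we have, for every $r>0$ and as $s,t\to\infty$,
$$s\,\overline F_i(rb_i(s))\to r^{-\alpha_i}, \tag{2.1}$$
$$\frac{\mathbf P(Z/t\in\cdot\,)}{\overline F_i(t)}\to\mu_i\ \text{ in }\mathbb M(\mathbb E_d^{(i)}),\qquad\text{and hence}\qquad \frac{\overline F_i(rt)}{\overline F_i(t)}\to r^{-\alpha_i}. \tag{2.2}$$
If $Z$ is also regularly varying on $\mathbb E_d^{(i+1)}$, then
$$b_i(s)/b_{i+1}(s)\to\infty\quad\Longrightarrow\quad \overline F_{i+1}(t)=o(\overline F_i(t)). \tag{2.3}$$

For completeness we recall why. The Portmanteau Theorem gives (2.1) with limit $\kappa r^{-\alpha_i}$. The inequalities $s\overline F_i(b_i(s))\le1<s\overline F_i(rb_i(s))$ for $r<1$ force $\kappa=1$.

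Now put $s=1/\overline F_i(t)$. Then $b_i(s)\le t$, while (2.1) gives $t<rb_i(s)$ eventually for each $r>1$. Hence $b_i(s)/t\to1$, and (2.2) follows from Slutsky's lemma applied to the restrictions above. Finally, under the premise of (2.3), $t\ge b_i(s)\ge rb_{i+1}(s)$ eventually for each $r$. So $\limsup_{t\to\infty} s\overline F_{i+1}(t)\le r^{-\alpha_{i+1}}$, and we let $r\to\infty$.

## 3 Breiman's Theorem on Euclidean subspaces

Fix $k\in\{1,\dots,q\}$. For $a\in\mathbb R_+^{q\times d}$ and $1\le i\le d$, put
$$\tau_i(a)=\sup_{z\in\mathbb E_d^{(i)}}\frac{(az)^{(k)}}{z^{(i)}},\qquad i_k(a)=\max\{i:\tau_i(a)<\infty\}.$$
The maximum exists because $\tau_1(a)$ is at most the largest row sum of $a$. In DFK the functional $\tau_i$ is written $\tau_{q,d}^{(k,i)}$.

### 3.1 A formula for deterministic matrices

The supremum is attained once infinite coordinates are allowed.

**Lemma 3.1.** *For every $a\in\mathbb R_+^{q\times d}$ and $1\le i\le d$,*
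$$\tau_i(a)=\max_{|S|=i-1}(au_S)^{(k)}. \tag{3.1}$$
*In particular, $\tau_i$ and $i_k$ are Borel functions. If $a$ has no zero row, then*
$$i_k(a)=\min\{|S|:|N_a(S)|\ge k\}. \tag{3.2}$$

*Proof.* By homogeneity, $\tau_i(a)$ is the supremum of the non-decreasing function $z\mapsto(az)^{(k)}$ over $\{z^{(i)}=1\}$. Every $z$ in this set satisfies $z\le u_S$, where $S$ indexes its $i-1$ largest components. Conversely, every $u_S$ with $|S|=i-1$ is an increasing limit of points of this set: replace $\infty$ by $n=1,2,\dots$. This proves (3.1).

Let $m$ be the minimum in (3.2). Since $a$ has no zero row, $1\le m\le d$. The infinite components of $au_S$ are exactly those in $N_a(S)$, and $N_a(S)$ grows with $S$. So (3.1) is infinite if and only if $i-1\ge m$, which means $i_k(a)=m$. $\square$

**Example 3.2.** Let $k=4$, and let $a$ be the $4\times4$ matrix with zeros on the antidiagonal and ones elsewhere (DFK, Example 3.5). For $|S|=0,1,2$, the vector $au_S$ is, up to order,
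$$(3,3,3,3),\qquad(\infty,\infty,\infty,3),\qquad(\infty,\infty,\infty,\infty).$$
Hence $\tau_1(a)=\tau_2(a)=3$, $\tau_3(a)=\infty$ and $i_4(a)=2$.

### 3.2 Main result

The events $\Omega_i^{(k)}=\{i_k(A)=i\}$, $1\le i\le d$, partition $\Omega$. Write $\mathbf P_i^{(k)}=\mathbf P(\,\cdot\cap\Omega_i^{(k)})$, let $\mathbf E_i^{(k)}$ denote integration against this measure, and set
$$\overline\mu_{i,k}(C)=\mathbf E_i^{(k)}\big[\mu_i(A^{-1}(C))\big],\qquad C\subseteq\mathbb E_q^{(k)}\text{ Borel}.$$

The following is Theorem 3.6 of DFK. We include in the statement the convergence on sets and the non-degeneracy that are established in their proof.

**Theorem 3.3.** *Fix $i\in\{1,\dots,d\}$, and let $Z\in\mathcal{MRV}(\alpha_i,b_i,\mu_i,\mathbb E_d^{(i)})$ with canonical $b_i$. Let $A\in\mathbb R_+^{q\times d}$ be independent of $Z$ and almost surely have no zero row. Suppose that*

*(i) $\mathbf E_i^{(k)}[\tau_i(A)^{\alpha_i+\delta}]<\infty$ for some $\delta>0$.*

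*Then $\overline\mu_{i,k}$ is finite on sets bounded away, and*
$$\frac{\mathbf P_i^{(k)}(AZ\in t\,\cdot\,)}{\mathbf P(Z^{(i)}>t)}\to\overline\mu_{i,k}(\cdot)\quad\text{in }\mathbb M(\mathbb E_q^{(k)}),\qquad t\to\infty. \tag{3.3}$$
*The convergence also holds at every Borel set $C\subseteq\mathbb E_q^{(k)}$ bounded away such that*
$$\mu_i\big(\partial(A^{-1}(C))\big)=0\quad\text{almost surely on }\Omega_i^{(k)}. \tag{3.4}$$
*Moreover, $\overline\mu_{i,k}\ne0$ provided that $\mathbf P(\Omega_i^{(k)})>0$ and*

*(ii) $\mu_i(\mathbb H_S)>0$ for every $S$ with $|S|=i$.*

*Proof.* Write $\overline F=\overline F_i$ and $p=\alpha_i+\delta$.

**Step 1: doubling.** By (2.2) there is $t_0>0$ such that $\overline F(t/2)\le2^p\overline F(t)$ for $t>t_0$. With $K=1/\overline F(t_0)\ge1$, we claim that
$$\overline F(2^{-n}t)\le K2^{np}\,\overline F(t)\qquad\text{for all }t>0,\ n=0,1,2,\dots \tag{3.5}$$
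This is clear for $n=0$. It is also clear for $t\le t_0$, where the right side is at least $1$. Otherwise, induction on $n$ gives $\overline F(2^{-n}t)\le K2^{(n-1)p}\,\overline F(t/2)\le K2^{np}\,\overline F(t)$.

**Step 2: convergence.** Let $f$ be either a test function on $\mathbb E_q^{(k)}$ or the indicator of a set $C$ as in the statement. Choose $\varepsilon>0$ such that $f$ vanishes on $\{x^{(k)}\le\varepsilon\}$.

Given a matrix $a$ with $\tau_i(a)<\infty$, let $n\ge0$ be the least integer with $\tau_i(a)\le2^n\varepsilon$. Then $(az)^{(k)}\le2^n\varepsilon z^{(i)}$ on the dense set $\mathbb E_d^{(i)}$, and by continuity on all of $\mathbb R_+^d$. Therefore
$$0\le f(az)\le\mathbf 1\{z^{(i)}>2^{-n}\}. \tag{3.6}$$
In particular, $z\mapsto f(az)$ is a test function on $\mathbb E_d^{(i)}$ in the first case, and the indicator of a set bounded away in the second. We apply (2.2), together with (3.4) and the Portmanteau Theorem in the second case. For almost every value $a$ of $A$ on $\Omega_i^{(k)}$, this gives
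$$g_t(a):=\frac{\mathbf E[f(aZ/t)]}{\overline F(t)}\to\int f(az)\,\mu_i(dz).$$
Also, by (3.6), (3.5) and the minimality of $n$,
$$g_t(a)\le\frac{\overline F(2^{-n}t)}{\overline F(t)}\le K2^{np}\le K\Big(1+\frac{2\tau_i(a)}{\varepsilon}\Big)^p,\qquad t>0 .$$
At $a=A$ this bound is $\mathbf P_i^{(k)}$-integrable by (i). Independence and dominated convergence now yield
$$\frac{\mathbf E_i^{(k)}[f(AZ/t)]}{\overline F(t)}=\mathbf E_i^{(k)}[g_t(A)]\to\mathbf E_i^{(k)}\Big[\int f(Az)\,\mu_i(dz)\Big]=\int f\,d\overline\mu_{i,k}<\infty .$$
This proves both convergence statements. It also proves finiteness, since the indicator of any set bounded away lies below a test function.

**Step 3: positivity.** Almost surely on $\Omega_i^{(k)}$, (3.2) provides a set $S$ with $|S|=i$ and $|N_A(S)|\ge k$. For $z\in\mathbb H_S$, the positive components of $Az$ are exactly those in $N_A(S)$. Hence $\mathbb H_S\subseteq A^{-1}(\mathbb E_q^{(k)})$, and
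$$\overline\mu_{i,k}(\mathbb E_q^{(k)})\ge\mathbf P(\Omega_i^{(k)})\min_{|S|=i}\mu_i(\mathbb H_S)>0. \qquad\square$$

**Remark 1.** For $d=q=1$ and $C=(1,\infty)$, Steps 1 and 2 prove the scalar Breiman Theorem for $A>0$ and $\alpha>0$. The scalar theorem is thus a special case of the argument, whereas in DFK it is an input.

Summing over the partition gives Theorem 3.7 of DFK.

**Theorem 3.4.** *Suppose that the hypotheses of Theorem 3.3, including (i) and (ii), hold for every $i=1,\dots,d$, where some of the events $\Omega_i^{(k)}$ may be null. Assume that $b_i(s)/b_{i+1}(s)\to\infty$ for $i<d$. Let $C\subseteq\mathbb E_q^{(k)}$ be a Borel set bounded away that satisfies (3.4) for every $i$.*

*(a) As $t\to\infty$,*
$$\mathbf P(AZ\in tC)=\sum_{i=1}^d\mathbf P(Z^{(i)}>t)\,\big[\overline\mu_{i,k}(C)+o(1)\big].$$

*(b) Let $i^*=\min\{i:\mathbf P(\Omega_i^{(k)})>0\}$. Then*
$$\frac{\mathbf P(AZ\in t\,\cdot\,)}{\mathbf P(Z^{(i^*)}>t)}\to\overline\mu_{i^*,k}(\cdot),\qquad t\to\infty,$$
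*both at $C$ and in $\mathbb M(\mathbb E_q^{(k)})$. Moreover, $AZ\in\mathcal{MRV}(\alpha_{i^*},b_{i^*},\overline\mu_{i^*,k},\mathbb E_q^{(k)})$.*

*Proof.* Let $f$ be $\mathbf 1_C$ or a test function. Since $\mathbf P=\sum_i\mathbf P_i^{(k)}$, Theorem 3.3 gives
$$\mathbf E[f(AZ/t)]=\sum_{i=i^*}^d\overline F_i(t)\Big[\int f\,d\overline\mu_{i,k}+o(1)\Big].$$
This proves (a), because $\overline\mu_{i,k}=0$ for $i<i^*$. By (2.3), the terms with $i>i^*$ are $o(\overline F_{i^*}(t))$, which gives the convergence in (b). The limit is non-zero by Theorem 3.3. For the last assertion, put $t=b_{i^*}(s)$ and use (2.1) with $r=1$. $\square$

## 4 Bipartite networks

In the model of Kley, Klüppelberg and Reinert (2016), rows are agents and columns are objects. Agent $r$ is linked to object $j$ when $A_{rj}>0$, so $N_A(S)$ is the set of agents exposed to the objects in $S$. By (3.2), $i_k(A)$ is the least number of objects that together reach at least $k$ agents. We claim no priority for this reading, which is implicit in the proof and examples of DFK. It clarifies both conditions of Theorem 3.3.

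**Proposition 4.1.** *Let $Z$ and $A$ be as in Theorem 3.3, without assuming (i) or (ii).*

*(a) On $\Omega_i^{(k)}$, $\tau_i(A)$ is one of the row sums of $A$. Hence $\mathbf E\|A\|^{\alpha_i+\delta}<\infty$, for any matrix norm, implies (i).*

*(b) We have $\overline\mu_{i,k}\ne0$ if and only if some $S$ satisfies both $\mu_i(\mathbb H_S)>0$ and $\mathbf P_i^{(k)}(|N_A(S)|\ge k)>0$.*

*Proof.* (a) Every finite component of $Au_S$ is a row sum of $A$, so the claim follows from (3.1).

(b) As in Step 3, $A^{-1}(\mathbb E_q^{(k)})$ is the disjoint union of the faces $\mathbb H_S$ with $|N_A(S)|\ge k$. Therefore
$$\overline\mu_{i,k}(\mathbb E_q^{(k)})=\sum_S\mu_i(\mathbb H_S)\,\mathbf P_i^{(k)}(|N_A(S)|\ge k).\qquad\square$$

Remark 4 of DFK suggests that (ii) could be relaxed to positivity on at least one face. Part (b) shows that the choice of face matters.

**Example 4.2.** Let $Z_1,Z_2$ be independent with $\mathbf P(Z_j>t)=t^{-j}$ for $t\ge1$, so that $\mu_1$ is concentrated on $\mathbb H_{\{1\}}$. Take $k=2$ and
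$$A=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Object 2 reaches both agents, so $i_2(A)=1$. Object 1 reaches only one agent, so $\overline\mu_{1,2}=0$ although $\mu_1(\mathbb H_{\{1\}})>0$. Indeed, $(AZ)^{(2)}=Z_2$ has tail $t^{-2}$, whereas $\overline F_1(t)\sim t^{-1}$.

## 5 Conclusion

The theorem of Das, Fasen-Hartmann and Klüppelberg rests on two elementary facts. Inequality (3.6) turns a test function for $AZ$ into one for $Z$ and, with the doubling estimate, supplies an integrable bound. Formula (3.1) identifies the relevant cone and a face that carries mass to the limit. Together they give the full result under its original assumptions.
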